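\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The exact power loss of filtered energy detection for random telegraph and other Markov signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Single-spin signals in Magnetic Resonance Force Microscopy (MRFM) are modelled as Markov chains in white Gaussian noise and are commonly detected from their filtered energy. The usual justification is a truncated expansion of the Likelihood Ratio Test (LRT) at low signal-to-noise ratio (SNR). In this paper, we determine how much detection probability is actually lost. For finite-state Markov signals observed over many mixing times, we derive the leading term of the loss of a matched linear-quadratic detector at fixed false alarm probability, uniformly over all SNRs. For the symmetric random telegraph, this detector is a single-pole filtered energy detector. Its worst-case loss is inversely proportional to the record length, with an explicit constant that no quadratic detector can improve. For the asymmetric telegraph, the loss falls as the inverse square of the record length. The result also covers symmetric and asymmetric random walks. Finally, for telegraph signals with nonnegative correlation, the detector retains at least three quarters of the optimal false alarm exponent at every SNR.
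\end{abstract}

\section{Introduction}
In the iOSCAR protocol for MRFM, an electron spin shifts the frequency of a cantilever, and relaxation makes the shift fluctuate. After demodulation, one must decide whether a noisy record contains a Markov signal. The LRT for this problem needs a nonlinear filter. Experimenters prefer to filter linearly and measure the output energy, so it is important to know the cost of doing so.

Ting, Hero, Rugar, Yip and Fessler~\cite{ting03} expanded the log likelihood ratio of the discrete-time random telegraph to second order. For symmetric transitions, low SNR, long records and rare flips, the expansion nearly coincides with a filtered energy statistic. For asymmetric transitions, it suggests a hybrid of amplitude and energy statistics. Their simulations also found near-optimal behaviour for a symmetric random walk, and they conjectured that a hybrid detector would be nearly optimal for an asymmetric one. The journal version~\cite{ting06} pursues the expansion approach for finite-state signals. These arguments compare the forms of two statistics. They do not bound the difference between detection probabilities.

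Error exponents have been found in closed form for Gauss--Markov signals~\cite{sung} and computed numerically for two-state chains~\cite{leong}. Linear and nonlinear filters for the telegraph were compared in~\cite{wonham,liptser}, and filtering of Markov chains in strong noise was studied in~\cite{chigansky}. In parametric statistics, the power loss of an efficient test is known to be governed by the conditional variance of its difference from the log likelihood ratio~\cite{chibisov,bening}; Markov observations are treated in~\cite{malinovskii}. We use that principle, and prove the version we need by the Gaussian integration by parts method of~\cite{np}. To our knowledge, the power loss in the present problem has not been determined before.

We obtain three results. Firstly, we find the loss of the linear-quadratic detector matched to the mean and covariance of a Markov signal. The formula is uniform in the SNR and in the number of states, and it requires neither stationarity, reversibility nor rare transitions. For a finely sampled symmetric telegraph with $\lambda T$ expected flips and false alarm probability $0.1$, the worst-case loss is asymptotically about $0.74/(\lambda T)$. Secondly, for symmetric signals, no quadratic detector has a smaller leading term. In the same telegraph setting, the filter of~\cite{ting03} loses more than $1.5$ times as much. Thirdly, at any fixed SNR, the matched telegraph detector achieves at least $3/4$ of the optimal false alarm exponent.

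Section~\ref{sec:models} gives the signal models and Section~\ref{sec:det} the detectors. The results are stated in Section~\ref{sec:res} and proved in the appendices.

\section{Signal models}\label{sec:models}
\subsection{General Markov model}
Normalize the noise variance to one. Given $y=(y_0,\ldots,y_{N-1})'$, we test
\[
H_0:\ y=w \qquad\text{against}\qquad H_1:\ y=\zeta+w ,
\]
where $w\sim\mathcal N(0,I)$ is independent of $\zeta$. The signal is $\zeta_k=ax_k$, with $a>0$, $x_k=f(Z_k)$ and $|f|\le1$. Here $Z$ is a finite-state Markov chain. Let $\pi_k$ be the law of $Z_k$; at time $k$, only states in the support of $\pi_k$ are considered. A \emph{mixing time} is an integer $\tau\ge1$ such that, for every $k$, the laws of $Z_{k+\tau}$ given any two values of $Z_k$ are within $1/4$ in total variation. Put
\[
n=N/\tau,\qquad \rho=a^2\tau .
\]
Thus $n$ is the record length in mixing times, and $\rho$ is the peak SNR per mixing time.

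Let $\mu$, $K$ and $\kappa_m$ be the mean, covariance matrix and $m$th joint cumulant tensor of $\zeta$. For a vector, matrix or tensor, $|\cdot|^2$ is the sum of the squared entries. Define
\[
d^2=|\mu|^2+\tfrac12|K|^2 .
\]
To exclude degenerate signals, we assume one of the following for a fixed $c_0>0$:
\[
(\mathrm N_1):\ |\mu|^2\ge c_0n\rho,\qquad\qquad (\mathrm N_2):\ |K|^2\ge c_0n\rho^2 .
\]
Neither condition depends on $a$. The signal is \emph{symmetric} if $\zeta$ and $-\zeta$ have the same law.

\subsection{Random telegraph}
In Model 3 of~\cite{ting03}, $x_k=\pm1$ and $x_0$ is uniform. The chain stays at $+1$ with probability $p$ and at $-1$ with probability $q$, where $0<p,q<1$. Set
\[
r=p+q-1,\qquad \bar x=\frac{p-q}{2-p-q}.
\]
Then $Ex_k=\bar x(1-r^k)$, and $K_{jk}=a^2v_jr^{k-j}$ for $j\le k$, where $v_j=1-(Ex_j)^2$. We take $\tau=\lceil2/(1-|r|)\rceil$. When $p=q$, the flip rate $\lambda$ and duration $T$ are related to these parameters by $\lambda T=N(1-p)$.

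\subsection{Random walk}
In Model 4 of~\cite{ting03}, $x_k$ moves by $\pm1/M$ on the grid $\{-1,-1+1/M,\ldots,1\}$ and is reflected at the ends. It starts uniformly on $\{\pm1/M\}$. We allow any interior step probabilities in $(0,1)$.

\section{Detection strategies}\label{sec:det}
\subsection{The LRT and the power loss}
Let $\Lambda$ be the likelihood ratio and $L=\ln\Lambda$. A statistic $S$ declares $H_1$ when it exceeds a threshold. Except in Theorem~\ref{th:exp}, the threshold gives a fixed false alarm probability $P_F\in(0,1)$. Write $P_D(S)$ for the detection probability and
\[
\Delta(S)=P_D(L)-P_D(S)\ge0
\]
for the power loss. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $z=\Phi^{-1}(1-P_F)$.

\subsection{The matched linear-quadratic detector}
With $\Gamma=K(I+K)^{-1}$, define
\begin{equation}\label{eq:Q}
Q(y)=\tfrac12y'\Gamma y+\mu'(I-\Gamma)y .
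\end{equation}
Up to a constant, $Q$ is the classical log likelihood ratio $L_G$ for a Gaussian signal with mean $\mu$ and covariance $K$. It can be evaluated by a Kalman filter~\cite{schweppe}.

For the telegraph, one pole suffices. Put $\beta_0=a^{-2}$, $\beta_k=a^{-2}(v_k-r^2v_{k-1})^{-1}$ for $0<k<N$, and $\beta_N=0$. The matrix $\Gamma^{-1}=I+K^{-1}$ is tridiagonal, with diagonal entries $1+\beta_k+r^2\beta_{k+1}$ and $(k-1,k)$ entries $-r\beta_k$. Its triangular factorization gives, with $\alpha_0=0$,
\[
e_k=1+\beta_k+r^2\beta_{k+1}-r\beta_k\alpha_k,\qquad \alpha_{k+1}=r\beta_{k+1}/e_k,\qquad \hat y_k=y_k-\mu_k+\alpha_k\hat y_{k-1},
\]
\begin{equation}\label{eq:FE}
Q=\sum_k\mu_ky_k+\frac12\sum_k\frac{\hat y_k^2}{e_k}+\text{const}.
\end{equation}
For $p=q$, this is a weighted filtered energy. For $p\ne q$, it is a hybrid of amplitude and filtered energy. The running time is $O(N)$. When $p=q>1/2$, the steady-state pole solves $\alpha+1/\alpha=r+1/r+a^2(1-r^2)/r$, so the passband widens with the SNR.

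For comparison, let $S_{\rm FE}$ be the filtered energy statistic of~\cite{ting03} with the pole $r$ used there. It is the sum of the first $N$ squared outputs of the filter with impulse response $h_0=(1-r)/2$, $h_k=(1-r^2)r^{k-1}/2$ for $k\ge1$, started from rest.

\section{Performance results}\label{sec:res}
\subsection{General Markov signals}
In the first two theorems, the chain and its number of states may change with $N$.

\begin{theorem}\label{th:main}
Suppose that $n\to\infty$ and that $(\mathrm N_\nu)$ holds, with $\nu=1$ or $2$. Take $m=3$, or $m=4$ if the signals are symmetric, and put $\omega=n^{1-m/\nu}$. Then
\begin{equation}\label{eq:main}
\sup_{a>0}\left|\Delta(Q)-\frac{\varphi(d-z)}{2d}\,\frac{|\kappa_m|^2}{m!}\right|=o(\omega),
\qquad \sup_{a>0}\Delta(Q)=O(\omega).
\end{equation}
\end{theorem}

The worst-case loss is therefore always $O(n^{-1/2})$. It is $O(n^{-1})$ for symmetric signals and $O(n^{-2})$ under $(\mathrm N_1)$. For symmetric signals, the leading term cannot be reduced by another choice of filter.

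\begin{theorem}\label{th:quad}
Suppose that the signals are symmetric, $(\mathrm N_2)$ holds, $n\to\infty$, and $d$ stays in a compact subset of $(0,\infty)$. Let $S$ be any nonconstant polynomial in $y$ of degree at most two, possibly depending on all the parameters. Let $\cos\theta$, $\theta\in[0,\pi]$, be its correlation with $Q$ under $H_0$. If $\theta\to0$, then
\begin{equation}\label{eq:quad}
\Delta(S)=\frac{\varphi(d-z)}{2d}\left(\frac{|\kappa_4|^2}{24}+d^2\sin^2\theta\right)+o(n^{-1}+\theta^2).
\end{equation}
If $\liminf\theta>0$, then $\liminf\Delta(S)>0$. Consequently, $\inf_S\Delta(S)=\Delta(Q)+o(1/n)$.
\end{theorem}

\subsection{Random telegraph}
For $j=3,5$, let $\psi_j=\max_{d>0}d^j\varphi(d-z)$. The maximum is attained at $d=(z+\sqrt{z^2+4j})/2$.

\begin{corollary}\label{co:rt}
Let $N(1-|r|)\to\infty$. If $p=q$, then
\begin{equation}\label{eq:sym}
\sup_{a>0}\Delta(Q)\sim\psi_3\,\frac{1+4r^2+r^4}{3(1-r^4)N},
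\end{equation}
and no detector of degree at most two has a smaller constant. As $p\to1$, the right side is asymptotic to $\psi_3/(4\lambda T)$. If instead $|\bar x|$ stays in a compact subset of $(0,1)$, then
\begin{equation}\label{eq:asym}
\sup_{a>0}\Delta(Q)\sim\psi_5\,\frac{(1-\bar x^2)^2(1+4r^2+r^4)}{3\bar x^4(1-r^2)^2N^2}.
\end{equation}
\end{corollary}

For $P_F=0.1$, we have $\psi_3/4\approx0.74$, the constant quoted in the introduction. The next result measures the gain over $S_{\rm FE}$.

\begin{corollary}\label{co:old}
Let $p=q$, and let $d$ stay in a compact subset of $(0,\infty)$. If $p\in(1/2,1)$ is fixed and $N\to\infty$, then $\liminf\Delta(S_{\rm FE})>0$, whereas $\Delta(Q)\to0$. If $\lambda T\to\infty$ and $N(1-p)^4\to0$, then
\[
\Delta(S_{\rm FE})\sim\frac{(6d^3+d)\,\varphi(d-z)}{16\lambda T},\qquad
\Delta(Q)\sim\frac{4d^3\,\varphi(d-z)}{16\lambda T}.
\]
\end{corollary}

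At a fixed SNR, errors vanish exponentially in $N$, and it is more informative to compare exponents. Define the divergences
\[
\mathcal K=E_1L,\qquad \mathcal K_G=E_1L_G=\tfrac12\big[|\mu|^2+\tr K-\ln\det(I+K)\big].
\]

\begin{theorem}\label{th:exp}
For the telegraph with $p+q\ge1$, we have $\mathcal K_G\ge\frac34\mathcal K$ for every $N$ and $a$. If $a,p,q$ are fixed and both thresholds give the same fixed $P_D\in(0,1)$, then
\[
\ln\frac1{P_F(Q)}\ge\frac34\ln\frac1{P_F(L)}-O(\sqrt N),
\]
where both logarithms are of order $N$.
\end{theorem}

\subsection{Random walk}
\begin{corollary}\label{co:rw}
For any fixed random walk model, $\sup_a\Delta(Q)=O(N^{-1/2})$. The bound is $O(N^{-1})$ for symmetric transition probabilities, and $O(N^{-2})$ if the stationary mean is nonzero.
\end{corollary}

Thus a hybrid of a linear statistic and a filtered energy is asymptotically optimal for the asymmetric walk, as anticipated in~\cite{ting03}. The filter is matched to $K$ and in general has more than one pole.

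\section{Conclusion and Discussion}
The loss of matched linear-quadratic detection is set by the first cumulant that the detector ignores. This gives exact worst-case constants for the random telegraph without assuming low SNR or rare flips, and gives rates for the random walk.

All of the results assume known model parameters. Theorems~\ref{th:main} and~\ref{th:quad} hold $P_F$ fixed and do not give numerical bounds on their remainders. Second-order optimality among quadratic detectors is proved only for symmetric signals. We do not claim that the constant $3/4$ in Theorem~\ref{th:exp} is the best possible.

\appendices
\section{Preliminary bounds}\label{ap:pre}
We write $\|\cdot\|_\ell$ for the $L^\ell$ norm under $H_0$. Constants $c,C>0$ depend at most on $c_0$, $P_F$ and $\ell$. Let $\mathsf H_j(y)$ be the Hermite tensors, defined by $e^{u'y-|u|^2/2}=\sum_j\langle u^{\otimes j},\mathsf H_j\rangle/j!$. We use the following known facts.
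\begin{itemize}
\item Hermite tensors of different orders are orthogonal under $H_0$. Also, $\|\langle A,\mathsf H_j\rangle\|_2^2\le j!|A|^2$, with equality for symmetric $A$. Polynomials of bounded degree satisfy $\|F\|_\ell\le C\|F\|_2$~\cite{np}.
\item The Gaussian Poincar\'e inequality $\|F-E_0F\|_\ell\le C\|\nabla F\|_\ell$ holds in every dimension~\cite{pisier}.
\item If $|F(Z)-F(Z^*)|\le\sum_kc_k\one\{Z_k\ne Z_k^*\}$ for all state sequences, then~\cite[Sec.~2]{paulin}
\begin{equation}\label{eq:mcd}
\ln Ee^{t(F-EF)}\le t^2\tau\sum_kc_k^2,\qquad t\in\mathbb R .
\end{equation}
\end{itemize}
Two independent copies of $Z$ form a chain with mixing time $2\tau$. If $\zeta,\zeta^*$ are their signals, \eqref{eq:mcd} gives
\begin{equation}\label{eq:L2}
\|\Lambda\|_2^2=Ee^{\zeta'\zeta^*}\le\exp(|\mu|^2+8n\rho^2).
\end{equation}

Let $P:L^2(\pi_k)\to L^2(\pi_j)$, $j\le k$, be the transition operator. It contracts the oscillation of a function by $4^{-\lfloor(k-j)/\tau\rfloor}$. Its adjoint $P^*$ is a Markov kernel and does not increase oscillation. The same factor therefore bounds the eigenvalues of $PP^*$ on mean-zero functions. On such functions,
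\begin{equation}\label{eq:mix}
\|P\|_\op=\|P^*\|_\op\le2^{-\lfloor(k-j)/\tau\rfloor}.
\end{equation}
Hence the absolute row sums of $K$ are at most $4\rho$, and
\begin{equation}\label{eq:K}
\|K\|_\op\le4\rho,\qquad |\mu|^2+\tr K\le n\rho,\qquad |K|^2\le4n\rho^2 .
\end{equation}

A \emph{standardized quadratic} is $U=b'y+\frac12(y'By-\tr B)$, with $B$ symmetric and $|b|^2+\frac12|B|^2=1$. Associate with it the vector field $\xi=b+\frac12By$. Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
E_0[UF]=E_0[\xi\cdot\nabla F]
\end{equation}
for locally Lipschitz $F$ whose gradient has polynomial growth. Put $J_m=\langle\kappa_m,\mathsf H_m\rangle/m!$, so that $\|J_m\|_2^2=|\kappa_m|^2/m!$.

\begin{lemma}\label{le:cum}
For $m=3,4$, we have $|\kappa_m|^2\le Cn\rho^m$. Any matrix formed by dividing the indices of $\kappa_m$ into two nonempty groups has operator norm at most $C\rho^{m/2}$. For every standardized quadratic, $\|\xi\cdot\nabla J_m\|_2\le C\rho^{m/2}$.
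\end{lemma}
\begin{IEEEproof}
Split $i_1\le\dots\le i_m$ at the largest gap $g$. By \eqref{eq:mix} and the Markov property, the moment of any subset of $x_{i_1},\ldots,x_{i_m}$ factors across the gap with error at most $2^{-\lfloor g/\tau\rfloor}$. Exact factorization would make the cumulant zero. Therefore
\[
|\kappa_m(i_1,\ldots,i_m)|\le Ca^m2^{-(i_m-i_1)/(3\tau)} .
\]
Summing squares gives $CNa^{2m}\tau^{m-1}=Cn\rho^m$. With groups of sizes $j$ and $m-j$, the absolute row and column sums are at most $Ca^m\tau^{m-j}$ and $Ca^m\tau^j$. The operator norm is at most their geometric mean.

Finally, use $y_i\mathsf H_{i_1\ldots i_j}=\mathsf H_{ii_1\ldots i_j}+\partial_i\mathsf H_{i_1\ldots i_j}$. This writes $\xi\cdot\nabla J_m$ as a sum of three Hermite polynomials. Up to constants, their coefficients are $\kappa_m$ contracted with $b$, with one index of $B$, and with both indices of $B$. By the operator bound, each has norm at most $C\rho^{m/2}(|b|+|B|)$.
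\end{IEEEproof}

\section{Expansion of the log likelihood ratio}
\begin{lemma}\label{le:exp}
Let $m$ be as in Theorem~\ref{th:main}, and put $R=L-Q-J_m-E_0(L-Q)$. For each $\ell\ge2$ there is $\rho_\ell>0$, depending only on $\ell$, such that
\[
\|R\|_\ell+\|\nabla R\|_\ell\le C(n\rho^{m+1})^{1/2}\qquad\text{for }\rho\le\rho_\ell .
\]
\end{lemma}
\begin{IEEEproof}
We have $\partial_kL=a\hat x_k$, where $\hat x_k=E_1[x_k\mid y]$. We expand this function of $y$ with $y$ distributed as under $H_0$.

Say that a random element $X$ of a Hilbert space has an \emph{expansion of order $j$} if
\[
X=\sum_{i<j}\rho^{i/2}X_i+\rho^{j/2}X^{(j)},
\]
where the $X_i$ do not depend on $a$. We require that, for every $\ell$, the $L^\ell$ norms of the $X_i$ and of $X^{(j)}$ be bounded for small $\rho$, with the bound and the range of $\rho$ depending only on $j$ and $\ell$. By H\"older's inequality, sums and bounded multilinear maps preserve this property.

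\emph{The filter.} Write $y_k=Y_{k+1}-Y_k$, with $Y$ a Brownian motion under $H_0$. Under $H_1$, let $dY_t=ax_{\lfloor t\rfloor}dt+dW_t$. Let $g_t\in L^2(\pi_{\lfloor t\rfloor})$ be the density, relative to $\pi_{\lfloor t\rfloor}$, of the $H_1$ posterior of $Z_{\lfloor t\rfloor}$ given $Y$ up to time $t$. Put $h_t=\langle f,g_t\rangle\in[-1,1]$. Between integer times, Bayes' rule and It\^o's formula give Wonham's equation~\cite{wonham},
\[
dg_t=a(f-h_t)g_t\,(dY_t-ah_t\,dt).
\]
At integer times, $g$ is mapped by the one-step operator $P^*$, which fixes constants. Since $(f-h_t)g_t$ has mean zero under $\pi_{\lfloor t\rfloor}$, we obtain
\begin{equation}\label{eq:duh}
g=1+\sqrt\rho\;\mathcal I[(f-h)g]-\rho\,\mathcal J[h(f-h)g],
\end{equation}
where
\[
\mathcal I[X]_t=\tau^{-1/2}\int_0^tA_{ts}X_s\,dY_s,\qquad \mathcal J[X]_t=\tau^{-1}\int_0^tA_{ts}X_s\,ds .
\]
Here $A_{ts}$ subtracts the mean and applies $P^*$ from time $\lfloor s\rfloor$ to time $\lfloor t\rfloor$. By \eqref{eq:mix}, $\|A_{ts}\|_\op\le4\cdot2^{-(t-s)/\tau}$.

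Burkholder's inequality in a Hilbert space~\cite{dpz}, followed by Minkowski's inequality, gives $\|\int X\,dY\|_\ell^2\le C\int\|X_s\|_\ell^2ds$ for adapted $X$. Thus $\mathcal I$ and $\mathcal J$ are bounded in the norm $\sup_t\|X_t\|_\ell$, with constants depending only on $\ell$. This norm is finite for $g$, because the state space and $N$ are finite. Since $|f|,|h|\le1$, \eqref{eq:duh} yields
\[
\sup_t\|g_t\|_\ell\le1+C(\sqrt\rho+\rho)\sup_t\|g_t\|_\ell .
\]
So $g$ has an expansion of order zero. The arguments of $\mathcal I$ and $\mathcal J$ are sums of bounded multilinear functions of $g$. Substituting an expansion of order $j$ in \eqref{eq:duh} therefore produces one of order $j+1$. Hence $g_t$ has expansions of all orders, uniformly in $t$, with leading term $1$.

\emph{The smoother.} Let $g$ and $\bar g$ now be the posterior densities of $Z_k$ given $y_0,\ldots,y_k$ and given $y_{k+1},\ldots,y_{N-1}$. The bound \eqref{eq:mix} also holds for the reversed chain, so $\bar g$ has the same kind of expansions. By the Markov property, $\hat x_k=\langle fg,\bar g\rangle/\langle g,\bar g\rangle$. Put $\delta=1-\langle g,\bar g\rangle$, so that $\|\delta\|_\ell\le C\sqrt\rho$. The identity
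\[
\hat x_k=\langle fg,\bar g\rangle\sum_{i<m}\delta^i+\delta^m\hat x_k
\]
and the bound $|\hat x_k|\le1$ give an expansion of $\hat x_k$ of order $m$. Its polynomial part is the Taylor polynomial of $\hat x_k$ in $a$. Indeed, for a fixed chain and $a\to0$, both are asymptotic expansions in probability, and such expansions are unique.

Summing over $k$ by Minkowski's inequality, we find that $\nabla L$ differs in $L^\ell$ from its Taylor polynomial of degree $m$ by at most $Ca\sqrt N\rho^{m/2}=C(n\rho^{m+1})^{1/2}$. The same is true of
\[
\nabla Q=\sum_{j\ge0}(-K)^j\mu-\sum_{j\ge1}(-K)^jy,
\]
since by \eqref{eq:K} its term of degree $i$ in $a$ has norm at most $C\sqrt n(4\rho)^{i/2}$.

\emph{The coefficients.} The term of degree $j$ in the Taylor series of $\Lambda$ is $\langle E\zeta^{\otimes j},\mathsf H_j\rangle/j!$. The same formula holds for $e^{L_G}$ with Gaussian moments. The two sets of moments agree below order $m$ and differ by $\kappa_m$ at order $m$. Both likelihood ratios equal one at $a=0$. Thus the Taylor coefficients of $L-L_G-J_m$ vanish through degree $m$ for every $y$, as do those of its gradient $\nabla R$. This bounds $\nabla R$, and the Poincar\'e inequality bounds $R$.
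\end{IEEEproof}

\section{From the expansion to the power loss}
The first lemma is a version of the loss formula of~\cite{chibisov,bening} that allows the variance of $L$ to vanish or grow.

\begin{lemma}\label{le:loss}
Along a sequence of problems, let $L=E_0L+s(U+\epsilon V)$, with $U$ a standardized quadratic and $s,\epsilon>0$. Suppose that
\[
\epsilon\to0,\quad s\sqrt\epsilon\to0,\quad \|B\|_\op=O(\sqrt\epsilon),\quad \|\xi\cdot\nabla V\|_2\to0,\quad \|V\|_\ell=O(1)\text{ for every }\ell .
\]
Let $t$ be the threshold of the LRT on $\Lambda$. Then, for every $\ell$,
\begin{equation}\label{eq:loss}
\Delta(U)=\tfrac12ts\epsilon^2\big[\varphi(z)E_0V^2+o(1)\big]+O(\|\Lambda\|_2\,\epsilon^\ell).
\end{equation}
Moreover, $t=O(e^{-s})$. If $s$ and $\|\Lambda\|_2$ are bounded, then $t\varphi(z)=\varphi(s-z)+o(1)$.
\end{lemma}
\begin{IEEEproof}
All expectations are under $H_0$. It suffices to consider subsequences on which $(U,V)$ converges in law to some $(U_\infty,V_\infty)$. Moments then converge as well, and $EV_\infty=0$.

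\emph{Independence in the limit.} The polynomial $G=\xi\cdot\nabla U=|b|^2+\frac32b'By+\frac12y'B^2y$ has mean one and variance at most $C\|B\|_\op^2$. So $\|G-1\|_\ell=O(\sqrt\epsilon)$. Apply \eqref{eq:ibp} to $F=e^{i(t_1U+t_2V)}$. The limiting characteristic function $\phi$ then satisfies $\partial\phi/\partial t_1=-t_1\phi$. Hence $U_\infty$ is standard normal and independent of $V_\infty$. In particular, the threshold $u$ of $U$ tends to $z$.

\emph{Behaviour near the threshold.} Let $\eta$ be a deterministic sequence with finite limit $\eta_\infty$, and put
\[
X=(U-u)/\epsilon,\qquad W=V-\eta,\qquad \chi=\one\{X+W>0\}-\one\{X>0\}.
\]
If $\chi\ne0$, then both $|X|$ and $|X+W|$ are at most $|W|$. Applying \eqref{eq:ibp} to $U-u$ clipped to $[-h,h]$ gives $E[G\one\{|U-u|\le h\}]\le h$. Therefore
\[
P(|U-u|\le h)\le2h+2E(\tfrac12-G)_+\le2h+O(\epsilon).
\]
Taking $h=\epsilon^{0.9}$ and using the moments of $W$, we get $P(|X|\le|W|)=O(\epsilon^{0.9})$. H\"older's inequality with exponents $6,6,3/2$ now gives
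\begin{equation}\label{eq:G}
E[(1+|W|)\,|G-1|\,|\chi|]=O(\epsilon^{1.1}).
\end{equation}

Define $F_1=(X+W)_+-X_+$ and $F_2=\frac12(X+W)_+^2-\frac12X_+^2-WX_+$. Then $|F_j|\le|W|^j/j$, and $F_j=\one\{U>u\}W^j/j$ whenever $|X|>|W|$. Consequently $E[UF_j]\to\varphi(z)E(V_\infty-\eta_\infty)^j/j$. On the other hand,
\[
\xi\cdot\nabla F_1=\frac{\chi G}{\epsilon}+\one\{X+W>0\}\,\xi\cdot\nabla V,\qquad
\xi\cdot\nabla F_2=\frac{(X+W)\chi G}{\epsilon}+F_1\,\xi\cdot\nabla V .
\]
By \eqref{eq:ibp} and \eqref{eq:G},
\begin{equation}\label{eq:local}
\frac{E\chi}{\epsilon}\to-\eta_\infty\varphi(z),\qquad
\frac{E[(X+W)\chi]}{\epsilon}\to\frac{\varphi(z)}2E(V_\infty-\eta_\infty)^2 .
\end{equation}

\emph{Comparison of the tests.} Note that $E\chi=P(U+\epsilon V>u+\epsilon\eta)-P_F$. Apply the first limit with small constants $\eta$ of each sign. It shows that the LRT rejects when $U+\epsilon V>u+\epsilon\eta$ for a sequence $\eta\to0$. Use this sequence from now on. Then $E\chi=0$ and $\Lambda=te^{s\epsilon(X+W)}$, so
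\[
\Delta(U)=E[(\Lambda-t)\chi].
\]
On $\{|W|\le\epsilon^{-1/2}\}$, the integrand is $1+o(1)$ times the nonnegative quantity $ts\epsilon(X+W)\chi$, uniformly. The complementary event has probability $O(\epsilon^\ell)$ for every $\ell$. Since $t\le1/P_F$, the Cauchy--Schwarz inequality and \eqref{eq:local} give \eqref{eq:loss}.

Finally, $1=E\Lambda\ge te^sP(U+\epsilon V>u+\epsilon\eta+1)$, and this probability tends to $1-\Phi(z+1)$. So $t=O(e^{-s})$. If $s$ and $\|\Lambda\|_2$ are bounded, uniform integrability gives $1=te^{s^2/2-sz}+o(1)$, which is the last claim.
\end{IEEEproof}

The second lemma handles strong signals, for which the expansion is unavailable.

\begin{lemma}\label{le:miss}
Let $D=|\mu|^2+|K|^2/(1+\rho)$. Under $(\mathrm N_1)$ or $(\mathrm N_2)$, for every $a$,
\[
1-P_D(Q)\le Ce^{-c\min(D,n)} .
\]
\end{lemma}
\begin{IEEEproof}
We may assume that $D$ is large. If $\rho\ge1$, either condition gives $D\ge cn\rho$. Hence $D/\rho\ge c\min(D,n)$ for all $\rho$, and
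\[
s^2:=\Var_0Q\le|\mu|^2+\tfrac12\min(|K|^2,\tr K)\le CD .
\]
Put $\tilde\zeta=\zeta-\mu$ and $\mathcal E=|\mu|^2+\tilde\zeta'\Gamma\tilde\zeta$. Direct expansion, with $0\preceq\Gamma\preceq I$, gives
\begin{equation}\label{eq:split}
Q(\zeta+w)=Q(w)+Q(\zeta)+\zeta'\Gamma w,\qquad Q(\zeta)\ge\tfrac12\mathcal E+\mu'\tilde\zeta,\qquad |\Gamma\zeta|^2\le2\mathcal E .
\end{equation}

We claim that $\mathcal E\ge c_1D$, for some $c_1>0$, except with probability $e^{-cn}$. Under $(\mathrm N_1)$ this holds surely, since $D\le Cn\rho\le C|\mu|^2$. Under $(\mathrm N_2)$, use $\Gamma\succeq K/(1+4\rho)$. The variable $\tilde\zeta'K\tilde\zeta$ has mean $|K|^2$ and bounded differences $c_k=32a^2\rho$. By \eqref{eq:mcd}, it falls below half its mean with probability at most $\exp(-c|K|^4/(n\rho^4))\le e^{-cn}$. This proves the claim.

Similarly, \eqref{eq:mcd} with $c_k=2a|\mu_k|$ gives $P(\mu'\tilde\zeta<-c_1D/4)\le e^{-cD/\rho}$. Fix $\zeta$ outside these two events, so that $Q(\zeta)\ge\mathcal E/4$. By Chebyshev's inequality, the threshold is at most $E_0Q+s/\sqrt{P_F}\le E_0Q+\mathcal E/8$. A miss therefore requires
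\[
\zeta'\Gamma w\le-\mathcal E/16\qquad\text{or}\qquad Q(w)-E_0Q\le-\mathcal E/16 .
\]
The first event has probability at most $e^{-cD}$ by \eqref{eq:split}. So does the second, because diagonalizing $\Gamma\succeq0$ shows that $\ln E_0e^{-t(Q-E_0Q)}\le t^2s^2/2$ for $t\ge0$.
\end{IEEEproof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:quad}}
\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
Since $d^2\ge cn\rho^\nu$, Lemma~\ref{le:cum} gives
\begin{equation}\label{eq:size}
|\kappa_m|^2\le Cn\rho^m\le C\omega d^{2m/\nu}.
\end{equation}
The leading term in \eqref{eq:main} is thus $O(\omega)$ uniformly in $a$, and is $o(\omega)$ if $d\to\infty$. It remains to prove the approximation along an arbitrary sequence of amplitudes, and we may pass to subsequences.

Fix a large constant $C_1$. If $D\ge C_1\ln n$, then Lemma~\ref{le:miss} gives $\Delta(Q)=O(n^{-3})=o(\omega)$. Also $d^2\ge D/2\to\infty$, so the approximation holds.

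Suppose that $D\le C_1\ln n$. Then eventually $\rho<1$, so $d^2\le D$ and $\rho\to0$. Moreover, $s^2=\Var_0Q=d^2(1+O(\rho))$. Set
\[
U=\frac{Q-E_0Q}{s},\qquad \epsilon^2=\omega(1+d)^{2m/\nu-2},\qquad V=\frac{J_m+R}{s\epsilon}.
\]
Eventually $n^{-1}\le\epsilon\le n^{-1/5}$. Hence $s\sqrt\epsilon\to0$ and $\|B\|_\op\le4\rho/s\le Cn^{-1/2}\le C\sqrt\epsilon$. By \eqref{eq:size}, $n\rho^m\le Cs^2\epsilon^2$. Lemmas~\ref{le:cum} and~\ref{le:exp}, with $\|\xi\|_4\le C$, now give
\[
\|V\|_\ell=O(1),\qquad \|\xi\cdot\nabla V\|_2\le C(n^{-1/2}+\sqrt\rho),\qquad E_0V^2=\frac{|\kappa_m|^2}{m!\,s^2\epsilon^2}+o(1).
\]
So Lemma~\ref{le:loss} applies. By \eqref{eq:L2}, $\|\Lambda\|_2\le e^{Cd^2}\le n^{CC_1}$, and the last term of \eqref{eq:loss} is $o(\omega)$ for large $\ell$. Since $t=O(e^{-s})$, we also have $ts\epsilon^2=O(\omega)$. Therefore
\[
\Delta(Q)=\frac{t\varphi(z)}{2s}\,\frac{|\kappa_m|^2}{m!}+o(\omega).
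\]
If $d\to\infty$, this is $o(\omega)$, as required. If $d$ is bounded, then $t\varphi(z)=\varphi(d-z)+o(1)$, and \eqref{eq:size} completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:quad}]
Here $\rho$ is of order $n^{-1/2}$ and $\|\Lambda\|_2$ is bounded. Let $U_Q$ and $U_S$ be the standardized statistics. If $U$ and $V_1$ are uncorrelated standardized quadratics, then $\xi\cdot\nabla V_1$ has mean zero by \eqref{eq:ibp}. Expanding this product gives
\begin{equation}\label{eq:qq}
\|\xi\cdot\nabla V_1\|_2\le C(|b|+\|B\|_\op),
\end{equation}
where $\xi,b,B$ belong to $U$. For $U_Q$, the right side is $O(n^{-1/2})$.

Suppose that $\theta\to0$, and put $\epsilon=\theta+n^{-1/2}$. Since $\|U_S-U_Q\|_2\le\theta$, the coefficients of $U_S$ satisfy $|b|+\|B\|_\op=O(\epsilon)$. Write $U_Q=U_S\cos\theta+V_1\sin\theta$, with $V_1$ a standardized quadratic uncorrelated with $U_S$. With $s_0^2=\Var_0Q$, take
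\[
U=U_S,\qquad s=s_0\cos\theta,\qquad V=\frac{s_0V_1\sin\theta+J_4+R}{s\epsilon}.
\]
The hypotheses of Lemma~\ref{le:loss} follow from \eqref{eq:qq} and Lemmas~\ref{le:cum} and~\ref{le:exp}. Since $V_1$ and $J_4$ are orthogonal, \eqref{eq:loss} becomes \eqref{eq:quad}.

Next, suppose that $\Delta(S)\to0$ along a subsequence with $\theta\to\theta_\infty>0$. Write $U_S=U_Q\cos\theta+V_2\sin\theta$, with $V_2$ standardized and uncorrelated with $U_Q$. The threshold $u$ of $U_S$ is bounded, by Chebyshev's inequality. On a further subsequence, $d\to d_\infty>0$, $u\to u_\infty$, and $(U_Q,V_2,\one\{U_S>u\})$ converges in law to $(U_\infty,V_\infty,I_\infty)$.

By \eqref{eq:qq} and the first step of Lemma~\ref{le:loss}, $U_\infty$ is standard normal and independent of $V_\infty$, which has variance one. By the proof of Theorem~\ref{th:main}, $\Lambda$ converges jointly to $\exp(d_\infty U_\infty-d_\infty^2/2)$, and it is uniformly integrable. Thus $I_\infty$ has level $P_F$ and optimal power. Uniqueness in the Neyman--Pearson lemma gives $I_\infty=\one\{U_\infty>z\}$ almost surely.

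It follows that $U_\infty\cos\theta_\infty+V_\infty\sin\theta_\infty$ is at least $u_\infty$ when $U_\infty>z$, and at most $u_\infty$ when $U_\infty<z$. By independence, we may let $U_\infty$ approach $z$ from each side. This shows that $V_\infty\sin\theta_\infty$ is constant, so $\theta_\infty=\pi$. But then $-U_\infty\ge u_\infty$ whenever $U_\infty>z$, which is impossible. The last assertion follows by applying the two cases to subsequences of a nearly minimizing sequence $S$.
\end{IEEEproof}

\section{Evaluation for the telegraph and the random walk}
\begin{IEEEproof}[Proof of Corollary~\ref{co:rt}]
Put $A_1=r^2/(1-r^2)$ and $A_2=r^4/(1-r^4)$. In the geometric sums below, the ends of the record and the initial transient contribute relative errors $O(1/n)$.

Let $p=q$. Then $d^2\sim\frac12Na^4(1+r^2)/(1-r^2)$, so $(\mathrm N_2)$ holds. For four ordered times with gaps $g_1,g_2,g_3\ge0$, the fourth moment of $x$ is $r^{g_1+g_3}$. Subtracting the three pairings leaves the cumulant $-2r^{g_1+2g_2+g_3}$. Counting orderings according to which gaps vanish,
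\begin{align*}
|\kappa_4|^2&\sim4Na^8\,(24A_1^2A_2+24A_1A_2+12A_1^2+8A_1+6A_2+1)\\
&=4Na^8\,\frac{(1+r^2)(1+4r^2+r^4)}{(1-r^2)^3}.
\end{align*}
Hence, uniformly in $a$,
\begin{equation}\label{eq:k4}
\frac{|\kappa_4|^2}{24}\sim\frac{2(1+4r^2+r^4)}{3(1-r^4)N}\,d^4 .
\end{equation}
Theorem~\ref{th:main} gives \eqref{eq:sym}. Theorem~\ref{th:quad}, at the maximizing value of $d$, shows that the constant cannot be lowered.

In the asymmetric case, $|\mu|^2\sim Na^2\bar x^2$, so $(\mathrm N_1)$ holds. The centred signal satisfies $\tilde x_j^2=v_j-2(Ex_j)\tilde x_j$ and $E[\tilde x_k\mid x_j]=r^{k-j}\tilde x_j$. Thus $\kappa_3(i,j,k)=-2a^3(Ex_j)v_ir^{k-i}$ for $i\le j\le k$, and
\[
|\kappa_3|^2\sim4Na^6\bar x^2(1-\bar x^2)^2(6A_1^2+6A_1+1),\qquad 6A_1^2+6A_1+1=\frac{1+4r^2+r^4}{(1-r^2)^2}.
\]
We always have $|\mu|\le d$, and $|\mu|\sim d$ for bounded $d$ by \eqref{eq:K}. Substituting $a^2\sim|\mu|^2/(N\bar x^2)$ in \eqref{eq:main} and maximizing gives \eqref{eq:asym}.
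\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{co:old}]
The autocorrelation of the impulse response is $(1-r)/2$ at lag zero and $(1-r^2)r^{l-1}/4$ at lag $l\ge1$. The outputs after time $N-1$, which $S_{\rm FE}$ omits, have energy $(1-r^2)(g'y)^2/4$, where $g_j=r^{N-1-j}$. So $S_{\rm FE}$ is a positive multiple of $y'B_{\rm FE}y$, with
\[
B_{\rm FE}=K-a^2\frac{1-r}{1+r}I-a^2r\,gg' .
\]
For fixed $r\in(0,1)$, the last term is negligible. The first two have comparable norms, and the cosine between $K$ and $I$ tends to $\sqrt{(1-r^2)/(1+r^2)}<1$. Since $|\Gamma-K|\to0$, we get $\liminf\theta>0$, and Theorem~\ref{th:quad} applies.

In the second regime, $r\to1$. Put $n_*=N(1-r)=2\lambda T$ and $\rho_*=a^2/(1-r)$. The identity term has squared norm $O((1-r)^3)=o(1/n)$. Since $|\Gamma-K+K^2|=O(1/n)$,
\[
B_{\rm FE}-\Gamma=K^2-a^2r\,gg'+o(n^{-1/2})
\]
in the norm $|\cdot|$. Passing from geometric sums to integrals gives
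\[
\frac{\tr K^j}{n_*\rho_*^j}\to\frac1{2\pi}\int_{-\infty}^\infty\Big(\frac2{1+u^2}\Big)^jdu=1,\ \tfrac32,\ \tfrac52\qquad(j=2,3,4).
\]
Thus $d^2\sim n_*\rho_*^2/2$. The part of $K^2$ orthogonal to $K$ has squared norm asymptotic to $(\frac52-\frac94)n_*\rho_*^4\sim d^4/n_*$. The rank-one term has squared norm asymptotic to $\rho_*^2/4\sim d^2/(2n_*)$. Its inner products with $K$ and $K^2$ are $O(\rho_*^2)$ and $O(\rho_*^3)$, so cross terms contribute $o(1/n)$. As $|\Gamma|^2\sim2d^2$,
\[
d^2\sin^2\theta\sim\frac{d^4}{2n_*}+\frac{d^2}{4n_*}.
\]
By \eqref{eq:k4}, $|\kappa_4|^2/24\sim d^4/n_*$. Substitution in \eqref{eq:quad} gives both formulas.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{co:rw}]
The walk has period two, but each $\pi_k$ is supported on one parity class. The two-step chain is irreducible and aperiodic on each class. Hence a finite mixing time exists, independent of $N$. The variance of $x_{2k}$ has a positive limit, which gives $(\mathrm N_2)$. Symmetric transitions make the signal symmetric, and a nonzero stationary mean gives $(\mathrm N_1)$. Apply Theorem~\ref{th:main}.
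\end{IEEEproof}

\section{Proof of Theorem \ref{th:exp}}
Embed the observations in $dY_t=ax_{\lfloor t\rfloor}dt+dW_t$. The unit increments of $Y$ are sufficient, so divergences are unchanged. Let $h_t$ be the conditional mean of $x_{\lfloor t\rfloor}$ given the past of $Y$, and put $u(t)=E_1h_t^2$. Define $v(t)$ in the same way for the Gauss--Markov signal with the same mean and covariance. The divergence from pure noise is half the expected energy of the causal signal estimate~\cite{duncan}. Therefore
\[
\mathcal K=\frac{a^2}2\int_0^Nu\,dt,\qquad \mathcal K_G=\frac{a^2}2\int_0^Nv\,dt .
\]
The second formula uses the fact that the quadratic $L_G$ has the same mean under the two signal laws.

Between integer times, $dh_t=a(1-h_t^2)\,d\bar W_t$, where $\bar W$ is the innovations Brownian motion. The Kalman error variance is $1-v$. Hence
\[
\dot u=a^2E_1(1-h_t^2)^2\le a^2(1-u),\qquad \dot v=a^2(1-v)^2 .
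\]
The difference $\delta=\frac43v-u$ thus satisfies
\[
\dot\delta\ge a^2\big[\tfrac13(1-2v)^2-\delta\big]\ge-a^2\delta .
\]
At time $k+1$, both conditional means undergo the map $h\mapsto rh+p-q$. So $u$ and $v$ are each multiplied by $r^2$ and increased by $\gamma_k=2r(p-q)Ex_k+(p-q)^2$. Because $r\ge0$, the mean $Ex_k$ is zero or has the sign of $p-q$, and $\gamma_k\ge0$. The jump sends $\delta$ to $r^2\delta+\gamma_k/3$. Since $\delta(0)=0$, we have $\delta\ge0$ throughout, and $\mathcal K_G\ge\frac34\mathcal K$.

Now fix $a,p,q$. Both $L$ and $L_G$ have variance $O(N)$ under $H_1$. For $L$, each partial derivative is at most $a$ in magnitude; apply the Poincar\'e inequality in $w$ and \eqref{eq:mcd} in $Z$. For $L_G$, use the identity in \eqref{eq:split} and $Q(\zeta)=\mu'\tilde\zeta+\frac12\tilde\zeta'\Gamma\tilde\zeta+\text{const}$. The only term not covered by \eqref{eq:K} is
\[
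\Var(\tilde\zeta'\Gamma\tilde\zeta)=2\tr(\Gamma K\Gamma K)+\langle\kappa_4,\Gamma\otimes\Gamma\rangle\le C\rho^2|\Gamma|^2=O(N),
\]
by Lemma~\ref{le:cum}.

By Chebyshev's inequality, the threshold of $L_G$ is at least $\mathcal K_G-O(\sqrt N)$. Since $E_0e^{L_G}=1$, Markov's inequality gives $\ln(1/P_F(Q))\ge\mathcal K_G-O(\sqrt N)$. For the LRT, take $l=\mathcal K+(2\Var_1L/P_D)^{1/2}$. Then
\[
P_F(L)\ge e^{-l}\big[P_D-P_1(L>l)\big]\ge e^{-l}P_D/2,
\]
so $\ln(1/P_F(L))\le\mathcal K+O(\sqrt N)$. Combining the two bounds proves the inequality. Finally, $\mathcal K\le Na^2/2$ and $\mathcal K_G\ge|K|^2/(4+16\rho)$. As $P_F(L)\le P_F(Q)$, both logarithms are of order $N$. \hfill$\blacksquare$

\end{document}
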